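# Counting the Images in a Kerr Gravitational Mirror

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all photons that return to an emitter at rest in the equatorial plane of a Kerr black hole, including those that leave the plane. The result holds for every spin $0<a\le M$ and every emitter radius outside the ergoregion. In the plane there is exactly one boomerang photon for each nonzero winding number. Outside the plane none returns after a single polar half-oscillation. For $m\ge2$, exactly $2(q_m-m+1)$ return after $m$ half-oscillations, where $q_m$ is the number of planar boomerang photons whose polar phase is less than $m$. This number grows linearly in $m$, with an elementary slope, when $a<M$, and like $e^{\pi m/2}$ when $a=M$.

## 1 Introduction

A black hole can bend light back to its source, so that the source sees images of itself. Stuckey [1] studied these boomerang photons in the Schwarzschild field, and the charged static case is treated in [2]. For the Kerr field, Cramer [3] proved a necessary condition on the impact parameter of an equatorial boomerang photon and computed examples. He left open both general existence and the question of boomerang photons outside the equatorial plane.

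More has been learned since. Page [4] and Parvin and Lusk [5] found particular non-equatorial returning rays. Hasse and Perlick [6] proved by Morse theory that a source avoiding the caustic has infinitely many images, under mild conditions on its motion. Their method gives lower bounds only. The caustics were computed numerically in [7, 8], and several images of one order were found in [8, 9]. The closest work is that of Zhu [10], who reduces the counting for equatorial sources to the study of an azimuthal phase along a curve in the sky. He examines the curve and the phase numerically, and observes that the number of images grows linearly with the order.

We solve the mirror problem completely for an equatorial emitter at rest. The main step is to prove that the corresponding curve is a single arc on which the azimuthal phase is strictly monotone. The computed caustics suggest this, but we know of no earlier proof. We make no expansion in the spin and no strong-deflection approximation.

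Section 2 collects the geodesic equations. Section 3 gives a condition for boomerang photons and proves the classification. Section 4 derives the growth of the number of images.

## 2 The Kerr Solution

We use Boyer–Lindquist coordinates with $0<a\le M$ and $\Delta=r^2-2Mr+a^2$, in the region $r>r_+=M+\sqrt{M^2-a^2}$. The emitter is at rest at $r=r_0$, $\theta=\pi/2$, which requires $r_0>2M$.

Give a photon unit energy, impact parameter $D$ and Carter constant $Q$. Since it meets the equatorial plane, $Q\ge0$. Put

$$K=k^2=Q+(D-a)^2,\quad c=a(a-D),\quad C=K-2c,\quad A=a^2Q,\quad P=r^2+c,$$

with $k\ge0$, and let $u=\cos\theta$, $y=a^2u^2$. A dot denotes the derivative with respect to Mino time $s$. The separated equations of motion [11, 12] are

$$\dot r^2=R=P^2-K\Delta=r^4-Cr^2+2MKr-A, \tag{1}$$

$$\dot u^2=U=K(1-u^2)-\frac{(c-y)^2}{a^2}=\frac{A-Cy-y^2}{a^2}, \tag{2}$$

$$\dot\phi=\frac{aP}{\Delta}+\Big(\frac{D}{1-u^2}-a\Big). \tag{3}$$

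For $v=1/r$, equation (1) becomes

$$\dot v^2=V=1-Cv^2+2MKv^3-Av^4 . \tag{4}$$

We label emission directions by $(D,p)$, where $p$ is the initial value of $\dot r$. Then $K=(P_0^2-p^2)/\Delta_0$, the index $0$ meaning evaluation at $r_0$. Because $\Delta_0>a^2$, the condition $Q\ge0$ defines a filled ellipse $\mathcal S$, on which $P_0>0$. By (1), $P$ stays positive along the photon. A boundary point of $\mathcal S$ is a direction in the plane. An interior point represents two directions related by reflection in the plane.

We shall need the polar motion only for $C>0$. Define $B\ge C$ and $y_*\ge0$ by $B-y_*=C$ and $By_*=A$. Then (2) is solved by $y=y_*\sin^2\psi$ with $\dot\psi=\sqrt{B+y}$. The time between equatorial crossings is

$$G=\int_0^\pi\frac{d\psi}{\sqrt{B+y}},\qquad C\le\frac{\pi^2}{G^2}\le C+\tfrac32y_* . \tag{5}$$

The upper bound is Jensen's inequality.

Let $b=\sqrt{B+a^2}$. Evaluating (2) at $u=1$ gives $D^2=b^2(1-y_*/a^2)$, so $\int_0^\pi d\psi/(1-u^2)=\pi b/|D|$. During one half-oscillation the bracket in (3) therefore advances $\phi$ by $\chi+\pi\operatorname{sgn}D$, where

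$$\chi=\int_0^\pi\frac{(T-a)\,d\psi}{\sqrt{B+y}},\qquad T=\frac{Da^2}{b\,(b+\sqrt{B+y})},\qquad |T|\le\frac{a^2}{2\sqrt C}. \tag{6}$$

If $D=0$, the photon crosses the axis and $\phi$ jumps by $\pi$ there. Both $G$ and $\chi$ are analytic across $D=0$ and across $Q=0$.

## 3 Boomerang photons

**Definition.** A segment of a future-directed null geodesic starting at the emitter is *returning* if it ends at $r=r_0$ after a Mino time $\tau>0$. It is a *boomerang photon* if it ends on the world line of the emitter. Segments related by a time translation are identified.

A returning photon reaches a root $r_t>r_+$ of $R$. Since $R(r_+)\ge0$, at least two roots, counted with multiplicity, lie in $[r_+,\infty)$. The four roots have sum $0$ and product $-A\le0$, so they are real, with $r_1<0\le r_2\le r_3\le r_4$. Also $r_2\le M$, because $R(M)\ge0$. There are thus three kinds of returning photon:

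- *outer*: $r_t=r_4<r_0$ is a simple root;
- *inner*: $r_t=r_3>r_0$ is a simple root;
- *spherical*: $r\equiv r_0=r_3=r_4$, and $\tau$ is arbitrary.

In the first two cases there is a single turning point, at the midpoint of the segment.

Put $h=\sqrt{\Delta(r_t)}\le r_t-M$. Then $c=kh-r_t^2$, and $|c|\le ak$ gives $k(h+a)\ge r_t^2$. Hence

$$k\ge r_t,\qquad C=(k-h)^2+2r_t^2-h^2>2M^2 . \tag{7}$$

We may therefore define the *polar phase* and the *precession* of a returning photon by

$$\nu=\frac{\tau}{G},\qquad \Phi=\int\frac{aP}{\Delta}\,ds+\nu\chi . \tag{8}$$

For a photon in the plane, $\nu=\tau\sqrt{D^2-a^2}/\pi$ and $\Phi=\phi_{\rm tot}-\pi\nu\operatorname{sgn}D$, where $\phi_{\rm tot}$ is the total change of azimuth. For the other photons, section 2 gives the following criterion.

**Condition.** A returning photon with $Q>0$ is a boomerang photon if and only if $\nu$ is an integer $m\ge1$ and $\Phi+m\pi\in2\pi\mathbb Z$. We call $m$ its *order*.

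**Theorem.** *Let $0<a\le M$ and $r_0>2M$.*

*(i) For each sign $\sigma$ and each integer $n\ge1$ there is exactly one boomerang photon in the equatorial plane with $\phi_{\rm tot}=2\pi\sigma n$. There are no others in the plane. Denote its polar phase by $\nu^\sigma_n$, and set $\nu_n^\sigma=0$ for $n\le0$.*

*(ii) There is no boomerang photon of order $1$.*

*(iii) For $m\ge2$, the boomerang photons of order $m$, up to reflection in the plane, correspond one-to-one to the pairs of integers $(n_+,n_-)$ with*

$$n_++n_-=m,\qquad \nu^+_{n_+}<m,\qquad \nu^-_{n_-}<m .$$

*The photon labelled $(n_+,n_-)$ has $\Phi=\pi(n_+-n_-)$. The number of boomerang photons of order $m$ is*

$$N_m=2\,(q_m-m+1), \tag{9}$$

*where $q_m$ is the number of planar boomerang photons with $\nu<m$.*

Part (i) is the elementary part, and is expected from the known defocusing of rays within the equatorial plane [13]. Parts (ii) and (iii) are the main results.

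**Proof.** In Steps 1–4 we express the Jacobian of the return conditions through a quadratic form and show that this form is indefinite. Steps 5, 6 and 7 prove (i), (iii) and (ii). Except in Step 6, $s$ is measured from the midpoint, so that $|s|\le\tau/2$.

### Step 1. Bounds on the radial motion

For an inner or spherical photon, $R'(r_t)\le0$ means

$$k\ge k_c:=\frac{2r_th}{r_t-M}. \tag{10}$$

Also $c\le ak$ gives $k(h-a)\le r_t^2$, and $h>a$ because $r_t>2M$. So $2h(h-a)\le r_t(r_t-M)$. Inserting $2ah\le3a^2+h^2/3$ and $a\le M$, we obtain $(2r_t+M)(r_t-4M)\le0$. Along such a photon, therefore,

$$2M<r\le r_t\le4M. \tag{11}$$

For an outer photon choose units with $r_t=1$, and put $\xi=r_2+r_3\le2$ and $\zeta=r_2r_3\le\xi^2/4$. Then

$$C=1+\xi+\xi^2-\zeta,\qquad A=\zeta(1+\xi),\qquad 2MK=C+A-1 .$$

It follows that

$$C-A\ge1,\qquad R'(1)=-2\ddot v(0)=3-C+A>0, \tag{12}$$

and that $6MK-8A\ge\xi(2-\xi)(6+5\xi)/4\ge0$. Along an outer photon we thus have

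$$3MKr\ge4A. \tag{13}$$

Inequality (13) also holds for inner photons, since $r>2M$ and $A\le M^2K$.

### Step 2. Variation of the return conditions

Take an inner or outer photon with polar phase $m$, which in this step need not be an integer. Vary $k$ and $c$, keeping $r_0$ and the number $m$ fixed. (Deriving geodesic deviation from variations of the constants of motion is a known method; see [14].) Let

$$\Psi=k(\tau-mG),\qquad \Phi=\int\frac{aP}{\Delta}\,ds+m\chi,\qquad X=(\delta k,\;c\,\delta k-k\,\delta c),$$

and write $e_1=(1,0)$, $e_2=(0,1)$, $e_c=(1,c)$. We claim that

$$\delta\Psi=H(X,e_c),\qquad \delta\Phi=ak\,H(X,e_2). \tag{14}$$

Here $H=H^r+H^\theta$ is the symmetric bilinear form whose two parts have the quadratic forms

$$H^r[\alpha,\beta]=\operatorname{fp}\!\int_{-\tau/2}^{\tau/2}\frac{(\alpha r^2+\beta)^2}{R}\,ds, \tag{15}$$

$$H^\theta[\alpha,\beta]=m\int_0^\pi(4\alpha z+3z^2)\frac{\sin^2\psi\,d\psi}{\sqrt{B+y}},\qquad z=\frac{\beta-\alpha y}{B+y}. \tag{16}$$

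The symbol fp means that the path avoids the turning point in the complex $s$-plane. The integrand is even about that point, so there is no residue.

To prove (14), write each radial integral as a contour integral in $r$ that starts at $r_0$, encircles $r_t$ and returns. The contour can be held fixed under the variation. Since $\delta R=2P\delta c-2k\Delta\,\delta k$, differentiation under the integral gives

$$\delta(k\tau)=\operatorname{fp}\!\int\frac{P(P\delta k-k\delta c)}{R}ds,\qquad \delta\!\int\frac{aP}{\Delta}ds=ak\operatorname{fp}\!\int\frac{P\delta k-k\delta c}{R}ds. \tag{17}$$

For $Q>0$ and $D\ne0$ the same calculation applies to a polar half-oscillation. With $\tilde P=c-y$ it gives

$$-\delta(kG)=\operatorname{fp}\!\int\frac{\tilde P(\tilde P\delta k-k\delta c)}{a^2U}ds,\qquad \delta\chi=ak\operatorname{fp}\!\int\frac{\tilde P\delta k-k\delta c}{a^2U}ds .$$

This is (14) with

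$$H^\theta[\alpha,\beta]=m\operatorname{fp}\!\int_0^\pi\frac{(\beta-\alpha y)^2\,d\psi}{y_*\cos^2\psi\,(B+y)^{3/2}} .$$

Integrating $\sec^2\psi$ by parts yields (16). By continuity, (14) also holds for $Q=0$ and for $D=0$.

For $(\alpha,\beta)=(1,0)$ we have $-1<z\le0$. For any $\beta$ we have $4z+3z^2\ge-4/3$. The weight $(B+y)^{-1/2}$ does not increase with $\sin^2\psi$, so the weighted mean of $\sin^2\psi$ is at most $1/2$. Hence

$$H^\theta[1,0]\le0,\qquad H^\theta[1,\beta]\ge-\tfrac23\tau . \tag{18}$$

### Step 3. $H$ takes a negative value

We have $H^r[1,0]=\operatorname{fp}\int ds/\dot v^2=2I(\tau/2)$, where $I$ is the odd primitive of $1/\dot v^2$. The function $j=-\ddot v(0)\,\dot v\,I$ is regular and even. It satisfies $j(0)=1$ and $\ddot j=\frac12V''(v)j$. By (4),

$$\frac{d}{ds}\,(v\,\dot j-j\,\dot v)=(3MKv-4Av^2)\,jv .$$

The coefficient on the right is nonnegative by (13). So $j/v$ is positive and nondecreasing for $s\ge0$. Since $\ddot v(0)$ and $\dot v(\tau/2)$ have the same sign,

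$$H^r[1,0]\le-\Lambda<0,\qquad \Lambda:=\frac{2v(\tau/2)}{v(0)\,\ddot v(0)\,\dot v(\tau/2)} . \tag{19}$$

With (18) this gives $H[1,0]<0$.

### Step 4. $H$ takes a positive value if $m\ge2$

Let $\omega=\pi/\tau$, $\eta=\mu\cos\omega s$ and $g=r^2+\beta$, where $\mu$ is a constant. Since $\dddot r=(6r^2-C)\dot r$, we have the Picone-type identity

$$\frac{g^2}{\dot r^2}+\frac{d}{ds}\,\frac{2g\eta-\ddot r\eta^2}{\dot r}=\Big(\dot\eta+\frac{g-\ddot r\eta}{\dot r}\Big)^2+4r\eta-\dot\eta^2-(6r^2-C)\eta^2 .$$

Choose $\beta$ so that $g-\ddot r\eta$ vanishes at $s=0$. The square is then regular and nonnegative. The total derivative integrates to zero, because $\eta(\pm\tau/2)=0$. Writing $Z=r\cos\omega s$ and $\langle\cdot\rangle$ for the mean over $s$, we get

$$\frac{H^r[1,\beta]}{\tau}\ge4\mu\langle Z\rangle-\mu^2\Big(6\langle Z^2\rangle-\frac{C-\omega^2}{2}\Big).$$

Take $\mu=1/(3\langle Z\rangle)$. The right side exceeds $2/3$, and so $H[1,\beta]>0$ by (18), provided that

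$$12\operatorname{Var}Z<C-\omega^2, \tag{20}$$

where $\operatorname{Var}Z=\langle Z^2\rangle-\langle Z\rangle^2$. We now prove (20). From $m\ge2$ and (5),

$$\omega^2\le\tfrac14C+\tfrac38y_* . \tag{21}$$

*Inner photons.* In terms of the roots, $C=\sum_{2\le i\le j\le4}r_ir_j$ and $A=r_2r_3r_4(r_2+r_3+r_4)$. Therefore $y_*\le A/C\le r_2r_3$ and $C\ge3r_t^2+r_2r_3$. So (21) gives $C-\omega^2\ge\frac94r_t^2$.

By (11), $Z/r_t$ lies between $\frac12\cos\omega s$ and $\cos\omega s$. The variance is at most the mean square deviation from any constant. Using the constant $1/2$,

$$\frac{\operatorname{Var}Z}{r_t^2}\le\big\langle(\cos\omega s-\tfrac12)^2\big\rangle+\tfrac14\big\langle(1-\cos\omega s)^2\big\rangle=\frac98-\frac3\pi<\frac3{16}.$$

This proves (20).

*Outer photons.* Set $r_t=1$ and consider $0\le s\le\tau/2$. The function $w=v^2\dot Z$ satisfies

$$\dot w=(C-3MKv+2Av^2-\omega^2)\,v\cos\omega s,\qquad w(0)=0,\qquad w(\tau/2)<0 .$$

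By (13) the bracket is nondecreasing in $s$. It must therefore be negative at $s=0$, and $w\le0$ throughout. Thus $Z$ is nonincreasing. Moreover, by (12) and (21),

$$3-C+A<2\omega^2\le\tfrac12C+\tfrac34y_* .$$

This says $\frac32C>3+y_*(B-\frac34)$. As $B\ge C\ge1$, we get $B\ge C>2$, and then

$$C-\omega^2\ge\tfrac34C-\tfrac38y_*>\tfrac32+y_*\big(\tfrac12B-\tfrac34\big)\ge\tfrac32 .$$

It remains to show $\operatorname{Var}Z\le1/8$. Put $t=\pi/2-\omega s$. Then $Z=r\sin t$ rises from $0$ to $1$ on $[0,\pi/2]$, while $r\ge1$ decreases. Let $Z(t_*)=1/\sqrt2$, so that $f=2t_*/\pi\le1/2$.

For $t\ge t_*$ we have $(Z-1/\sqrt2)^2<0.0858$. For $t\le t_*$ we have $Z\ge\sin t/(\sqrt2\sin t_*)$, and so

$$0\le\frac1{\sqrt2}-Z\le\min\Big\{\frac{1-t/t_*}{\sqrt2},\ \frac1{\sqrt2}-\sin t\Big\}.$$

Now $\frac2\pi\int_0^{\pi/4}(1/\sqrt2-\sin t)^2dt=\frac12-\frac2\pi(\sqrt2-\frac34)<0.0772$. Hence

$$\operatorname{Var}Z\le0.0858\,(1-f)+\min\{f/6,\ 0.0772\}.$$

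This is at most $0.1222$ if $f\le0.45$, and at most $0.1244$ if $f\ge0.45$. So (20) holds.

Steps 3 and 4 together give

$$\det H<0\qquad\text{for } m\ge2. \tag{22}$$

### Step 5. Photons in the plane

For $Q=0$ we have $D=a+\sigma k$ and $c=-\sigma ak$, with $\sigma=\pm1$. By (7), $k>a$, so $\sigma=\operatorname{sgn}D$. The motion is confined to

$$\frac1k\ge W_\sigma(r):=\frac{\sqrt\Delta+\sigma a}{r^2}.$$

This standard effective potential increases up to the radius $\rho_\sigma$ of the photon circle and decreases beyond it [15]. Here

$$\rho_\sigma=4M\cos^2\Big(\frac\pi6+\frac{\sigma\gamma}3\Big),\qquad a=M\sin\gamma,\quad 0<\gamma\le\frac\pi2 . \tag{23}$$

Suppose first that $r_0\ne\rho_\sigma$. The returning photons of sign $\sigma$ are then parametrized by $r_t$ strictly between $r_0$ and $\rho_\sigma$. As $r_t$ moves towards $\rho_\sigma$, the value $k=1/W_\sigma(r_t)$ decreases. Along this family $X=(\delta k,0)$. Since $\phi_{\rm tot}=\int aP\,ds/\Delta+\sigma k\tau$, equations (17) and (19) give

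$$\frac{d(\sigma\phi_{\rm tot})}{dk}=H^r[1,0]<0 .$$

Next we show that $\nu$ is monotone too. For $A=0$,

$$\frac{d}{ds}\frac{v}{\dot v}=-\frac12+\frac{3-Cv^2}{2V},\qquad 2v(0)\ddot v(0)=\frac{C}{r_t^2}-3 .$$

Integrating the first relation and using the second, we find

$$C\,H^r(e_1,e_2)+\tau=3H^r[1,0]-\Lambda\Big(\frac C{r_t^2}-3\Big).$$

Also $H^\theta(e_1,e_c)=c\tau/C$ and $C+3c=k(k-\sigma a)>0$. By (19),

$$C\,H(e_1,e_c)=(C+3c)H^r[1,0]-c\Lambda\Big(\frac C{r_t^2}-3\Big)\le-\frac{\Lambda CP(r_t)}{r_t^2}<0 . \tag{24}$$

By (14) this means $d\nu/dk<0$.

As $r_t\to r_0$, both $\nu$ and $\phi_{\rm tot}$ tend to $0$. As $r_t\to\rho_\sigma$, the root becomes double and $\nu\to\infty$. Then $\sigma\phi_{\rm tot}\to\infty$ as well. For $\sigma=+$ this holds because $\dot\phi>k$. For $\sigma=-$, all but a bounded time is spent near the circle, on which $\dot\phi=k(a/h-1)<0$.

Thus $\sigma\phi_{\rm tot}$ and $\nu$ increase strictly together from $0$ to $\infty$. If $r_0=\rho_\sigma$, the only returning photons of sign $\sigma$ are segments of the circle, and the same statement is immediate. This proves (i).

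For each $m$ it also gives exactly two planar photons with $\nu=m$, one of each sign. We denote their directions by $E_m^\pm\in\partial\mathcal S$.

### Step 6. Photons of order $m\ge2$

Measure $s$ from emission. Solve $\ddot r=R'/2$ with $r(0)=r_0$ and $\dot r(0)=p$, and put

$$F(D,p)=r(mG)-r_0,\qquad \Phi(D,p)=\int_0^{mG}\frac{aP}{\Delta}\,ds+m\chi .$$

These functions are smooth on the open subset of $\mathcal S$ where $C>0$ and the solution stays in $(r_+,\infty)$ up to time $mG$. Let $\Gamma$ be the zero set of $F$ there. It consists of the directions of the returning photons with $\nu=m$.

*$\Gamma$ is compact.* By (7) and (11), a limit of points of $\Gamma$ has $C\ge2M^2$, and its solution stays in $[r_+,\max(r_0,4M)]$. If this solution touched $r_+$, it would be a limit of outer photons, so $R(r_+)=0$ and $R'(r_+)\ge0$. But $R(r_+)=0$ implies $R'(r_+)=-2K(r_+-M)\le0$. Hence $R'(r_+)=0$ and $r\equiv r_+$, contradicting $r(0)=r_0$.

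*$\Gamma$ is a smooth curve.* At a point of $\Gamma$ with $p\ne0$, the final radial velocity is $-p$, so $dF=(p/k)\,d\Psi$. The present $\Phi$ differs from that of Step 2 by a smooth multiple of $F$, which does not affect the Jacobian on $\Gamma$. Equation (14) gives $\partial(\Psi,\Phi)/\partial(k,c)=-ak^2\det H$. Also $\partial(k,c)/\partial(D,p)=-ap/(k\Delta_0)$. By (22),

$$\frac{\partial(F,\Phi)}{\partial(D,p)}=\frac{a^2p^2}{\Delta_0}\det H<0 . \tag{25}$$

A point of $\Gamma$ with $p=0$ is spherical. There is at most one such point, since $R'(r_0)=0$ then forces $P_0=2r_0\Delta_0/(r_0-M)$. At that point the linearized radial equation gives $F_p=\sinh(\kappa mG)/\kappa>0$, where $\kappa^2=(r_0-r_1)(r_0-r_2)$.

So $dF\neq0$ on all of $\Gamma$. By (25), $\Phi$ increases strictly along the tangent field $Y=(F_p,-F_D)$. In particular, $\Gamma$ has no closed component.

*$\Gamma$ is a single arc.* By Step 5, $\Gamma$ meets $\partial\mathcal S$ exactly at $E^\pm_m$. At such a point, $dQ(Y)$ equals the derivative of $F$ along the boundary tangent $(-Q_p,Q_D)$, for which $\delta k=2\sigma p/\Delta_0$. If $p\ne0$, this gives

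$$dQ(Y)=\frac{2\sigma p^2}{k\Delta_0}\,H(e_1,e_c),$$

which has sign $-\sigma$ by (24). If $p=0$, the boundary tangent is $\partial_p$ and $F_p\ne0$.

Hence $\Gamma$ is transverse to $\partial\mathcal S$. It is a compact one-manifold with two boundary points and no closed component, and is therefore one arc. At least one endpoint has $p\ne0$, so $Y$ points from $E_m^-$ to $E_m^+$.

It follows that $\Phi$ maps the interior of $\Gamma$ bijectively onto the interval

$$\phi_{\rm tot}(E_m^-)+m\pi<\Phi<\phi_{\rm tot}(E_m^+)-m\pi . \tag{26}$$

The Condition requires $\Phi=\pi(n_+-n_-)$ for integers with $n_++n_-=m$. Then (26) reads $2\pi n_\sigma<\sigma\phi_{\rm tot}(E_m^\sigma)$ for both signs. By Step 5 this is equivalent to $\nu^\sigma_{n_\sigma}<m$.

Let $q^\sigma$ be the largest integer $n$ with $\nu_n^\sigma<m$, so that $q_m=q^++q^-$. The admissible pairs are those with $m-q^-\le n_+\le q^+$. Since the interval (26) is nonempty, $q_m+2>m$. So there are exactly $q_m-m+1$ pairs, and each gives two mirror photons. This proves (iii).

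### Step 7. Photons of order $1$

By the Condition, it suffices to show that $\nu=1$ implies $|\Phi|<\pi$. In this case

$$\Phi=\int\Big[a\Big(\frac P\Delta-1\Big)+T\Big]ds,\qquad \tau=G\le\frac{\pi}{\sqrt C}. \tag{27}$$

Since $P>0$ and $C>2a^2$, the bound (6) gives $\Phi>-\pi(1/\sqrt2+1/4)>-\pi$. We turn to the upper bound.

*Inner and spherical photons.* With $d=r_t^2-r^2$ we can write

$$R=d^2-2khd+k^2(r_t-r)(r_t+r-2M).$$

For $2M\le r\le r_t$ this expression is nondecreasing in $k$ when $k\ge2h$. By (10) we may bound it below by its value at $k_c$, which lies in $[2h,2r_t]$:

$$R\ge d^2-\frac{Mk_c^2}{r_t}(r_t-r)^2\ge d^2-4Mr_t(r_t-r)^2\ge\tfrac12d^2 .$$

So $kh=P+d\le P+\sqrt{2R}$. Together with $P^2-2R\le K\Delta$, this implies

$$\frac P\Delta\le\frac{\sqrt{2R}}\Delta+\frac kh .$$

Because $d\sqrt\Delta/dr\ge1$ and $\Delta_0>a^2$, we have $\int_{r_0}^{r_t}a\,dr/\Delta\le1-a/h$. By (7), $k-h\le\sqrt{C-h^2}\le\sqrt C-h^2/(2\sqrt C)$. Since $a<h$, it follows that $a(k/h-1)+|T|\le(a/h)\sqrt C$. Equation (27) now gives

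$$\Phi\le2\sqrt2\Big(1-\frac ah\Big)+\pi\,\frac ah<\pi .$$

*Outer photons.* The function $P/\Delta$ increases with $r$ only where $P/\Delta<r/(r-M)$. By (7), its value $k/h$ at $r_t$ is at least $r_t/(r_t-M)$. Therefore $P/\Delta\le k/h$ along the photon. As $\sqrt{C-a^2}+a^2/(2\sqrt C)<\sqrt C$, it is enough to prove

$$a^2(k/h-1)^2+a^2\le C.$$

Set $r_t=1$, $x=h/k$ and $\epsilon=2M-1\in(-1,1)$. Then $a^2=h^2+\epsilon$ and $2h\le1-\epsilon$. By (7) the required inequality is $\epsilon(1/x-1)^2\le2-\epsilon-2h^2$. This follows from

$$\epsilon\,(1/x-1)^2\le\tfrac12(3-\epsilon^2). \tag{28}$$

Inequality (28) is trivial for $\epsilon\le0$, so let $\epsilon>0$. The photon then turns inside the ergoregion and must leave it within the time $G/2$.

By (12), for $0\le v\le1$,

$$\tfrac12V''-C=(3v-2)(C-A)-3v-A(2-6v+6v^2)\le0 .$$

Thus $-\ddot v\le\frac12R'(1)+C(1-v)$. Comparison with the linear equation gives

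$$1-v\le\frac{R'(1)}{2C}\big(\cosh(\sqrt C s)-1\big).$$

At $s=G/2$ we have $v<1/(1+\epsilon)$ and $\sqrt C s\le\pi/2$. Since $\cosh(\pi/2)<2.51$,

$$\frac{\epsilon}{1+\epsilon}<0.755\,\frac{R'(1)}{C}=0.755\,\frac{4x-1+\epsilon}{1-2x+2/k^2}. \tag{29}$$

Now $R'(1)=4kh-k^2(1-\epsilon)\le1-\epsilon$ and $C=2+k(k-2h)\ge2$. So (29) gives $2\epsilon<0.755(1-\epsilon^2)$, whence $\epsilon<0.34$.

Next, insert $2/k^2\ge3/k-9/8\ge6x/(1-\epsilon)-9/8$ into (29) after clearing denominators. The result is $xL_1>L_0$, where

$$L_1=3.02-4\epsilon-5.02\epsilon^2,\qquad L_0=(1-\epsilon)\big(0.755(1-\epsilon^2)-\epsilon/8\big).$$

Both are positive for $0<\epsilon<0.34$. Using $\epsilon^3\ge\epsilon^2/2-\epsilon/16$, we find

$$\begin{aligned}(20\epsilon+29)L_0-(20\epsilon+5)L_1&=6.795-50.82\epsilon+69.23\epsilon^2+109.695\epsilon^3+15.1\epsilon^4\\&\ge6.795-57.67\epsilon+124\epsilon^2 .\end{aligned}$$

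The last quadratic has negative discriminant and is therefore positive. Hence $x>(20\epsilon+5)/(20\epsilon+29)$, and

$$0<\frac1x-1<\frac{6}{5(\epsilon+1/4)}\le\frac{6}{5\sqrt\epsilon}.$$

The left side of (28) is thus below $1.44$, while the right side exceeds $1.442$. This proves (ii). $\Box$

## 4 Counting considerations

Equation (9) reduces the three-dimensional mirror problem to the equatorial integrals considered in [3]. By Step 5, the impact parameters of the planar boomerang photons form two monotone sequences converging to the values on the photon circles. Their behaviour near those limits determines $N_m$ for large $m$.

**Corollary.** *Fix $r_0>2M$. If $a=M\sin\gamma<M$, then*

$$N_m=2m\Big(\frac{\cos(2\gamma/3)}{\cos\gamma}-1\Big)+O(1)\qquad(m\to\infty). \tag{30}$$

*If $a=M$, then $N_m\,e^{-\pi m/2}$ lies between two positive constants for all large $m$.*

**Proof.** Let $a<M$. On the photon circle of radius $\rho=\rho_\sigma$ we have $R=r(r-\rho)^2(r+2\rho)$. So $C=3\rho^2$ and $K=\rho^3/M$, and (10) is an equality. With (3) and (23), this gives

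$$w_\sigma:=\frac{\sigma\dot\phi}{\sqrt C}=\frac{2\sqrt{M\rho}}{\sqrt3\,(\rho-M)}=\frac{2\sin(\pi/3+2\sigma\gamma/3)}{\sqrt3\,\cos\gamma}.$$

Along the planar family of Step 5, $\sigma\dot\phi-w_\sigma\sqrt C=O(|r-\rho|)$ uniformly. Since $\rho$ lies between $r_3$ and $r_4$, we also have $R\ge\text{const}\cdot|r-r_t|\,|r-\rho|$. Hence $\int|r-\rho|\,ds$ is bounded, and

$$\sigma\phi_{\rm tot}=\pi w_\sigma\nu+O(1).$$

Therefore $q_m=\frac12(w_++w_-)m+O(1)$. As $w_++w_-=2\cos(2\gamma/3)/\cos\gamma$, equation (9) yields (30).

Let $a=M=1$. By the same argument, the retrograde family contributes $O(m)$ to $q_m$. The prograde family has $r_t=k=1+\varepsilon$ and

$$R=r(r-k)(r^2+kr-2k),\qquad r_3=1+\varepsilon/3+O(\varepsilon^2).$$

Along the photon, $C/(r(r-r_1))=1+O(r-1)$. So $\pi\nu=2\ln(1/\varepsilon)+O(1)$. Moreover $P=r^2-k$ and $r-r_3$ are both comparable to $r-1$. Thus $\phi_{\rm tot}$ is comparable to

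$$\int_k^{r_0}(r-1)^{-3/2}(r-k)^{-1/2}\,dr,$$

and hence to $1/\varepsilon$. Putting $\nu=m$ shows that $q_m$, and with it $N_m$, is comparable to $e^{\pi m/2}$. $\Box$

The slope in (30) is positive and does not depend on $r_0$. Every rotating black hole therefore returns infinitely many non-equatorial photons to every equatorial emitter at rest, which answers the question left open in [3].

For slow rotation the slope is $5a^2/(9M^2)$ to leading order. For $a=0.99M$ it is about $6.2$. This is consistent with the counts $11, 17, 23, 29$ at successive orders that Zhu [10] obtained numerically at that spin, for a different placement of source and observer. The extremal rate $\pi/2$ agrees with the exponential law for caustic positions found in the strong-deflection limit in [16].

The theorem does not cover moving emitters or emitters outside the equatorial plane. In the latter case a photon can also come back to its starting latitude after a non-integer number of half-oscillations, and (16) then acquires a boundary term.

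## References

[1] W. M. Stuckey, Am. J. Phys. **61**, 448 (1993).

[2] L. C. N. Santos, F. M. da Silva, C. R. Muniz and V. B. Bezerra, *Black holes as gravitational mirrors*, arXiv:2505.06018.

[3] C. R. Cramer, *Using the uncharged Kerr black hole as a gravitational mirror*, Gen. Rel. Grav. **29**, 445 (1997), arXiv:gr-qc/9510053.

[4] D. N. Page, *Photon boomerang in a nearly extreme Kerr metric*, arXiv:2106.13262.

[5] B. A. Parvin and M. T. Lusk, *Gravitational Faraday holonomy*, arXiv:2501.07483.

[6] W. Hasse and V. Perlick, *A Morse-theoretical analysis of gravitational lensing by a Kerr-Newman black hole*, arXiv:gr-qc/0511135.

[7] K. P. Rauch and R. D. Blandford, Astrophys. J. **421**, 46 (1994).

[8] V. Bozza, *Optical caustics of Kerr spacetime: the full structure*, arXiv:0806.4102.

[9] L. Zhou, Z. Zhong, Y. Chen and V. Cardoso, *Forward ray tracing and hot spots in Kerr spacetime*, arXiv:2408.16049.

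[10] Q.-H. Zhu, *Caustics and image multiplicity of equatorial sources in Kerr spacetime*, arXiv:2611.41060.

[11] B. Carter, Phys. Rev. **174**, 1559 (1968).

[12] S. E. Gralla and A. Lupsasca, *Lensing by Kerr black holes*, arXiv:1910.12873.

[13] C. Bloomer, *Optical geometry of the Kerr space-time*, arXiv:1111.4998; M. C. Werner, *Gravitational lensing in the Kerr-Randers optical geometry*, arXiv:1205.3876.

[14] M. Cariglia, T. Houri, P. Krtouš and D. Kubizňák, *On integrability of the geodesic deviation equation*, arXiv:1805.07677.

[15] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983).

[16] F. Feleppa, V. Bozza and W. M. de Graaf, *Gravitational lensing by extremal rotating black holes in the strong deflection limit*, arXiv:2606.29418.
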